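\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\dd}{\,{\rm d}}
\newcommand\R{{\mathbb{R}}}
\newcommand\T{{\mathbb{T}}}
\newcommand\N{{\mathcal{N}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Liouville theorem for vortex sheets]
{A Liouville theorem for three-dimensional vortex sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a global closed vortex sheet in $\R^3$ is at rest, provided that the volume of its
convex hull and the number of its crossings with straight lines stay bounded. In particular, no
moving sheet remains convex. No symmetry or smallness is assumed. We also prove that doubly periodic
sheets without mean shear overturn or break down in finite time, and we obtain criteria for the loss
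of convexity of a drop in a heavier fluid.
\end{abstract}

\maketitle

\section{Introduction and main results}

We consider two ideal incompressible fluids in potential flow, with constant densities
$\rho_\pm>0$. They fill regions $\Omega_\pm(t)$ separated by a connected surface $\Sigma(t)$.
Without gravity and surface tension, the equations are
\begin{equation}\label{eq}
\begin{cases}
\Delta\phi_\pm=0,\qquad
\rho_\pm\bigl(\partial_t\phi_\pm+\frac12|\nabla\phi_\pm|^2\bigr)+p=0
 &\text{in }\Omega_\pm(t),\\
\partial_n\phi_-=\partial_n\phi_+=v_\Sigma,\qquad p\text{ is continuous}
 &\text{on }\Sigma(t).
\end{cases}
\end{equation}
Here $n$ is the unit normal pointing into $\Omega_+$, and $v_\Sigma$ is the normal velocity
of~$\Sigma$. We write $\rho$, $\phi$ and $u=\nabla\phi$ for the functions defined piecewise on
$\Omega_\pm$. When $\rho_-=\rho_+=1$, $u$ is a weak solution of the Euler equations whose vorticity is
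carried by $\Sigma$, and we call the solution a \emph{vortex sheet}. We treat two geometries.
\begin{itemize}
\item In the \emph{closed} case, $\Omega=\Omega_-\subset\R^3$ is bounded and $\phi_+\to0$ at infinity.
\item In the \emph{periodic} case, the fluids fill $\T^2\times\R$, where $\T^2$ is a flat torus of
area one. The region $\Omega_-$ lies below $\Sigma$, and $\phi_\pm$ are bounded and single-valued.
Thus there is no mean shear.
\end{itemize}

A solution on $[0,T)$ is called \emph{regular} if $\Sigma(t)=X(t,\Sigma_*)$, where $\Sigma_*$ is a
fixed smooth compact surface without boundary, $X$ is $C^1$ on $[0,T)\times\Sigma_*$ and each
$X(t,\cdot)$ is an embedding, and if $\phi_\pm$ are $C^1$ in $(t,x)$ up to~$\Sigma$. The curvature may be
infinite, as it is at the singularities predicted by Moore~\cite{Moore}. The Cauchy problem is
ill-posed in Sobolev spaces \cite{Ebin,CO}. Local solutions are constructed from analytic data,
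see \cite{SSBF} for the case of graphs. We use no existence theorem below.

The state of the system is described by $\Sigma$ and by the weighted jump of the potential,
\[
\psi=\rho_-\phi_--\rho_+\phi_+\qquad\text{on }\Sigma(t).
\]
We put $\psi_0=\psi(0,\cdot)$ and $\Lambda=\max\psi_0-\min\psi_0$. The energy
$E=\frac12\int\rho|u|^2\dd x$ is conserved. In the closed case, so are the volume $V=|\Omega(t)|$ and the
impulse $I=\int_\Sigma\psi\,n\dd S$.

Vortex sheets are expected to roll up. Whether they must do so is an old question, raised for planar
flows by Birkhoff and Fisher \cite{BF}. For closed sheets the expectation rests on computations, such
as those of Nitsche \cite{Nitsche} for the sphere. Our aim is to rule out, for arbitrary data, the
opposite behavior: a sheet that moves forever and keeps a simple shape.

Let $k(t)$ be the supremum, over all straight lines, of the number of points where the line meets
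$\Sigma(t)$ transversally. Set
\[
\N(t)=k(t)\,\frac{|\operatorname{conv}\Omega(t)|}{|\Omega(t)|}.
\]
This quantity is affine invariant, and it equals $2$ for convex bodies.

\begin{theorem}\label{th:closed}
A regular closed vortex sheet on $[0,\infty)$ with $\sup_t\N(t)<\infty$ is at rest.
More precisely, consider a regular closed vortex sheet on $[0,T)$ with $E>0$, and let $D$ be the
diameter of $\Omega(0)$. If $\N(t)\le m$ on $[0,T)$, then
\begin{equation}\label{Tclosed}
T\le C\Bigl(m^2\,\frac{\Lambda D^3}{E}+m^{14}\,\frac{\Lambda^7V^2}{E^4}\Bigr),
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

Taking $m=2$, we see that every moving convex sheet loses its convexity or its regularity within a
time determined by the data. If a moving sheet is regular for all $t\ge0$, then
$\sup_{[0,t]}\N\ge c\,t^{1/14}$ for large~$t$, with $c>0$.

In the periodic case the simple shapes are the graphs $x_3=\eta(t,x_1,x_2)$. The mean of $\eta$ is
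conserved, and we take it to be zero. Vertical tangents are allowed.

\begin{theorem}\label{th:per}
Consider a regular periodic vortex sheet on $[0,T)$ with $E>0$. If $\Sigma(t)$ is a graph for every
$t\in[0,T)$, then
\begin{equation}\label{Tper}
T\le \frac{2\Lambda\|\eta(0)\|_{L^2}}{E}+\frac{9\Lambda^3}{4E^2}.
\end{equation}
In particular, a regular periodic sheet that is a graph for all $t\ge0$ is at rest.
\end{theorem}

The proofs play two monotonicity properties against each other. The first moments of $\psi\,n\dd S$ grow
linearly in time. On the other hand, $\psi$ is monotone along the paths of the fluid particles
on each side of the sheet, and so it stays bounded. The growth must therefore come from the shape.
But a sheet of simple shape with bounded $\psi$ spreads at most like $\sqrt t$, which is too slow.

The upper bound on $\psi$ survives when the inner fluid is the lighter one. This gives the following
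criteria for drops. They constrain the shape at each large time, whatever happened before.

\begin{proposition}\label{prop:drop}
Let $0<\rho_-\le\rho_+$, and consider a regular closed solution on $[0,T)$ with $E>0$.
\begin{enumerate}
\item[(i)] Assume that the solution is symmetric about the $x_3$-axis. Put $x'=(x_1,x_2,0)$ and
\[
T_1=\frac1{2E}\int_{\Sigma(0)}(\max\psi_0-\psi_0)\,x'\cdot n\dd S .
\]
For every $t\in[0,T)$ with $t>T_1$, some plane orthogonal to the axis meets $\Omega(t)$ in a nonempty
set that is not a disc.
\item[(ii)] Assume no symmetry, but suppose that $|I|^2<12\rho_+VE$. This holds for every initial
velocity if $\Omega(0)$ is a ball. Then there is $T_2<\infty$, depending only on the data, such that
$\Omega(t)$ is not star-shaped about its centroid for any $t\in(T_2,T)$.
\end{enumerate}
\end{proposition}

For example, let a ball of radius $a$ start with uniform velocity $Ue_3$, $U>0$. Then
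$\psi_0=(\rho_-+\frac12\rho_+)Ux_3$ and $E=\frac12(\rho_-+\frac12\rho_+)VU^2$, so that $T_1=2a/U$ for all
$\rho_-\le\rho_+$. If the drop is still regular after this time, it is indented or folded.

\section{Comparison with earlier work}

Integral identities of virial type for free surfaces go back at least to Benjamin and Olver \cite{BO} for
water waves and to Benjamin \cite{Benjamin} for bubbles. Lemma~\ref{lem:virial} below is a two-fluid
version of these, and we do not claim it as a new idea. The evolution law of $\psi$ along the interface
is classical too, see \cite{BMO}. For equal densities, the bound on $\psi$ is a form of Kelvin's
circulation theorem.

The closest dynamical results that we know of concern one fluid in vacuum. Sideris \cite{Sideris}
proved that the diameter of a drop grows linearly. Alazard and Zuily \cite{AZ} proved, for a periodic
free surface without gravity, that $\|\eta\|_{L^2}(1+\|\nabla\eta\|_{L^\infty})^{1/2}$ grows at least
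linearly. Neither result prevents the shape from staying simple. Indeed, Dirichlet's ellipsoids are global
convex drops in vacuum, see \cite{LP}. They show that Proposition~\ref{prop:drop} fails for $\rho_+=0$.
In our results the outer fluid is what stops the drop from stretching freely.

For two fluids with $\rho_-\le\rho_+$, Gebhard, Niebel and Seis \cite[Theorem~1.5 and Corollary~1.6]{GNS}
recently used a Pohozaev identity to show that bubbles in steady helical motion require surface tension,
with a consequence for vortex sheets. That is a rigidity result for motions of fixed shape.
Theorem~\ref{th:closed} allows the shape to change arbitrarily and its diameter to be unbounded.
Coutand \cite{Coutand} proved finite-time breakdown for a planar two-phase flow in a container, with
gravity, surface tension and a heavier inner fluid, under symmetry and smallness assumptions.

The singular planar sheets of Duchon and Robert \cite{DR} and of Caflisch and Orellana \cite{CO} are
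specially prepared small perturbations of a flat shear flow. Theorem~\ref{th:per} applies to all data
without mean shear, in three dimensions. The hypothesis on the shear cannot be dropped, since the global
solutions of \cite{DR} are nonstationary graphs for all positive times.

Finally, Benjamin and Ellis \cite{BE} argued from the conservation of impulse that a translating
cavity should develop a re-entrant jet as it collapses. Proposition~\ref{prop:drop} is a rigorous
statement of this kind for drops of constant volume.

\section{Proofs}

We first record some consequences of the definition. The functions $\partial_t\phi_\pm$ are harmonic,
being locally uniform limits of difference quotients. Hence the Euler equations hold classically inside
each phase. In the closed case $\int_\Sigma\partial_n\phi_+=\int_\Sigma\partial_n\phi_-=0$, so
$\phi_+=O(|x|^{-2})$ and $u=O(|x|^{-3})$. In the periodic case $u$ decays exponentially, and
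$\int_{\T^2}u_3\dd x_1\dd x_2=0$ at every height. In both cases $p$ is bounded, by the maximum principle
applied to the difference quotients. These bounds are locally uniform in time.

Since $u$, $\phi$ and $p$ are continuous up to $\Sigma$ from each side, local conservation laws can be
integrated over each phase with the divergence theorem in space-time. The continuity of $p$ and of
$u\cdot n$ then gives the conservation of~$E$.

\begin{lemma}\label{lem:virial}
In the closed case, let $W(x)=Ax+b$ be any affine vector field. In the periodic case, let
$W(x)=Ax=x_3e_3$. Then
\begin{equation}\label{virial}
\frac{\dd}{\dd t}\int_\Sigma\psi\,W\cdot n\dd S
=\int\rho\Bigl(Au\cdot u+\frac{\operatorname{tr}A}2\,|u|^2\Bigr)\dd x.
\end{equation}
In particular, $I$ is conserved in the closed case.
\end{lemma}

\begin{proof}
Let first $W$ be smooth and compactly supported. The divergence theorem in each phase gives
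\[
\int_\Sigma\psi\,W\cdot n\dd S=\int\rho\,(\phi\operatorname{div}W+u\cdot W)\dd x.
\]
By \eqref{eq}, $\rho(\partial_t+u\cdot\nabla)\phi=\frac12\rho|u|^2-p$ and
$\rho(\partial_t+u\cdot\nabla)u=-\nabla p$. Each phase is transported by its own velocity, and the
pressure terms on $\Sigma$ cancel. Therefore
\begin{align*}
\frac{\dd}{\dd t}\int\rho\,\phi\operatorname{div}W
&=\int\bigl(\tfrac12\rho|u|^2-p\bigr)\operatorname{div}W+\rho\,\phi\,u\cdot\nabla\operatorname{div}W,\\
\frac{\dd}{\dd t}\int\rho\,u\cdot W
&=\int\rho\,\bigl((u\cdot\nabla)W\bigr)\cdot u+p\operatorname{div}W.
\end{align*}
The pressure disappears from the sum. Now multiply the affine field by a cut-off at scale~$R$, and let
$R\to\infty$. The gradient of the truncated field is bounded uniformly in $R$, and $u\in L^2$. The term
containing $\nabla\operatorname{div}W$ is $O(R^{-3})$ in the closed case and exponentially small in the
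periodic case. This proves \eqref{virial}.
\end{proof}

\begin{lemma}\label{lem:max}
Assume that $\delta=\rho_+-\rho_-\ge0$. For every $t\in(0,T)$ and $x\in\Sigma(t)$ there is $y\in\Sigma(0)$
such that
\begin{equation}\label{HL}
\psi(t,x)\le\psi_0(y)-\delta\,\frac{|x-y|^2}{2t}.
\end{equation}
If $\delta=0$, then $\min\psi_0\le\psi\le\max\psi_0$ at all times.
\end{lemma}

\begin{proof}
Let $u_\pm$ be the one-sided velocities on $\Sigma$. The field $u_+-\partial_tX$ is continuous and tangent
to $\Sigma(t)$. We pull it back to $\Sigma_*$ and apply Peano's theorem. This gives a $C^1$ path
$q(s)\in\Sigma(s)$, $0\le s\le t$, with $q(t)=x$ and $\dot q=u_+$. Along any $C^1$ path on the interface,
\eqref{eq} and the continuity of $p$ yield
\[
\frac{\dd}{\dd s}\psi(s,q(s))
=\rho_-\bigl(\dot q\cdot u_--\tfrac12|u_-|^2\bigr)-\rho_+\bigl(\dot q\cdot u_+-\tfrac12|u_+|^2\bigr).
\]
For $\dot q=u_+$ the right-hand side equals
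\[
-\frac{\rho_-}2|u_+-u_-|^2-\frac\delta2|\dot q|^2 .
\]
Integrating and using the Cauchy--Schwarz inequality, we get \eqref{HL} with $y=q(0)$. If $\delta=0$, a
path with $\dot q=u_-$ gives the value $\frac12\rho_+|u_+-u_-|^2\ge0$, and the lower bound follows.
\end{proof}

Adding a constant to $\phi_-$ does not affect \eqref{eq}. For vortex sheets we may thus assume, by
Lemma~\ref{lem:max}, that
\begin{equation}\label{bound}
|\psi|\le\Lambda/2\qquad\text{at all times.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:closed}]
It suffices to prove \eqref{Tclosed}. Put $\theta(t)=|\operatorname{conv}\Omega(t)|/V$, so that
$k,\theta\ge1$ and $k\theta\le m$. The letter $C$ denotes absolute constants.

We begin by bounding the potential. Add Green's representation formulas for $\phi_-$ and $\phi_+$. The
single layers cancel, because $\partial_n\phi_-=\partial_n\phi_+$. For $x\in\Omega(t)$ we obtain
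\[
\phi_-(x)=\frac1{4\pi}\int_\Sigma\psi(y)\,\frac{(y-x)\cdot n(y)}{|y-x|^3}\dd S(y).
\]
The quantity $|(y-x)\cdot n|/|y-x|^3$ is the Jacobian of the radial projection of $\Sigma$ onto the unit
sphere centered at~$x$. By Sard's theorem, almost every ray from $x$ meets $\Sigma$ only transversally,
hence at most $k$ times. The area formula and \eqref{bound} give
\begin{equation}\label{phi}
|\phi_-|\le k\Lambda\qquad\text{in }\overline{\Omega(t)}.
\end{equation}

Next we estimate the spreading of the sheet. Let $c(t)$ be the centroid of $\Omega(t)$, and let
$r(\omega)$ be the radial function of $\operatorname{conv}\Omega(t)$ about $c(t)$. The area formula for the
radial projection from $c$ gives
\[
\int_\Sigma|(x-c)\cdot n|\dd S\le k\int_{\mathbb S^2}r(\omega)^3\dd\omega=3k\theta V.
\]
Let $J(t)=\int_{\Omega(t)}|x-c|^2\dd x$. Since $\int_\Omega(x-c)\dd x=0$, we have, by \eqref{phi},
\[
J'=2\int_\Omega(x-c)\cdot\nabla\phi_-\dd x
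=2\int_\Sigma\phi_-\,(x-c)\cdot n\dd S-6\int_\Omega\phi_-\dd x\le12\,m^2\Lambda V.
\]
Hence
\begin{equation}\label{J}
J(t)\le V\bigl(D^2+12\,m^2\Lambda t\bigr).
\end{equation}

Fix now $t\in(0,T)$. By John's theorem \cite{John}, there are a point $a$ and an ellipsoid $\mathcal E$
centered at the origin such that
\[
a+\mathcal E\subset\overline{\operatorname{conv}\Omega(t)}\subset a+3\mathcal E.
\]
Let $\ell_1\ge\ell_2\ge\ell_3$ be the semi-axes of $\mathcal E$, in the orthonormal directions
$f_1,f_2,f_3$. The first inclusion implies
\begin{equation}\label{axes}
\ell_3^2\le\ell_2\ell_3\le\frac{\theta V}{4\ell_1}.
\end{equation}
By the second inclusion, the part of $\Omega(t)$ in the slab $|(x-c)\cdot f_1|\le s$ has volume at most
$72\,s\,\ell_2\ell_3\le18\,s\,\theta V/\ell_1$. For $s=\ell_1/(36\theta)$ this is $V/2$, so $J(t)\ge Vs^2/2$.
With \eqref{J} we conclude that
\begin{equation}\label{long}
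\ell_1^2\le C\theta^2\bigl(D^2+m^2\Lambda t\bigr).
\end{equation}

Choose a unit vector $e$ orthogonal to both $I$ and $f_3$. Keeping $e$ fixed, consider
\[
Q(s)=\int_{\Sigma(s)}\psi\,(x\cdot e)\,(n\cdot e)\dd S,\qquad 0\le s\le t.
\]
Lemma~\ref{lem:virial} with $A=e\otimes e$ gives $Q'\ge E$. Because $I\cdot e=0$, the value of $Q(s)$ does
not change if $x$ is replaced by $x-z$, for any point~$z$. This removes the effect of the translation of
the sheet.

At time $0$ we take $z\in\Omega(0)$. The area formula for the orthogonal projection along $e$ gives
$\int_{\Sigma(0)}|n\cdot e|\le Ck(0)D^2$, whence $|Q(0)|\le Cm\Lambda D^3$.

At time $t$ we take $z=a$, so that $|(x-a)\cdot e|\le3\ell_1$ on $\Sigma(t)$. Since $e\perp f_3$, the
projection of $\Sigma(t)$ along $e$ lies in a rectangle with sides $6\ell_1$ and $6\ell_3$. Thus
$\int_{\Sigma(t)}|n\cdot e|\le36\,k\,\ell_1\ell_3$. By \eqref{bound}, \eqref{axes} and \eqref{long},
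\[
|Q(t)|\le C\Lambda k\,\ell_1^2\ell_3
\le C\Lambda k\,(\theta V)^{1/2}\ell_1^{3/2}
\le Cm^2\Lambda V^{1/2}\bigl(D^2+m^2\Lambda t\bigr)^{3/4}.
\]
As $V\le CD^3$, the inequality $Et\le Q(t)-Q(0)$ becomes
\[
Et\le Cm^2\Lambda D^3+Cm^{7/2}\Lambda^{7/4}V^{1/2}\,t^{3/4}.
\]
One of the two terms on the right is at least $Et/2$. This bounds $t$ by the right-hand side of
\eqref{Tclosed}, and $t<T$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:per}]
Put
\[
Q(t)=\int_\Sigma\psi\,x_3n_3\dd S=\int_{\T^2}\psi\,\eta\dd x_1\dd x_2,
\qquad M(t)=\|\eta(t)\|_{L^2}^2 .
\]
Lemma~\ref{lem:virial} gives $Q'=E+\|u_3\|_{L^2}^2$. Fix $t\in(0,T)$, and set $N_0=M(0)^{1/2}$ and
$N=\max(N_0,M(t)^{1/2})$. By \eqref{bound},
\begin{equation}\label{budget}
Et+\int_0^t\|u_3\|_{L^2}^2\dd s=Q(t)-Q(0)\le\Lambda N.
\end{equation}
In particular $N>0$.

Let $\chi=\mathbf 1_{\Omega_-}-\mathbf 1_{\{x_3<0\}}$. Since $\Sigma$ is a graph, we have
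$M=2\int\chi\,x_3\dd x$ and $\|\chi\|_{L^2}^2=\|\eta\|_{L^1}\le M^{1/2}$. The horizontal averages of $u_3$
vanish, so
\[
M'=2\int_\Sigma x_3\,u\cdot n\dd S=2\int_{\Omega_-}u_3\dd x=2\int\chi\,u_3\dd x
\le2M^{1/4}\|u_3\|_{L^2}.
\]
Integrate the resulting inequality for $(M+\varepsilon)^{3/4}$ and let $\varepsilon\to0$. Using the
Cauchy--Schwarz inequality and \eqref{budget}, we find
\[
N^{3/2}\le N_0^{3/2}+\frac32\int_0^t\|u_3\|_{L^2}\dd s\le N_0^{3/2}+\frac32\sqrt{\Lambda Nt}.
\]
Division by $\sqrt N$ gives $N\le N_0+\frac32\sqrt{\Lambda t}$. Returning to \eqref{budget},
\[
Et\le\Lambda N_0+\frac32\Lambda^{3/2}\sqrt t\le\Lambda N_0+\frac{Et}2+\frac{9\Lambda^3}{8E},
\]
which is \eqref{Tper}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drop}]
Let $\mu=\max\psi_0$. By Lemma~\ref{lem:max}, $\psi\le\mu$ at all times.

(i) The integral $\int_\Sigma x'\cdot n\dd S=2V$ is constant. Lemma~\ref{lem:virial} with $W=x'$ therefore
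gives
\[
\int_{\Sigma(t)}(\mu-\psi)\,x'\cdot n\dd S\le2E\,(T_1-t).
\]
For $t>T_1$ it follows that $x'\cdot n<0$ at some point of $\Sigma(t)$. Near this point, on the horizontal
ray from the axis, the drop lies on the side away from the axis. The horizontal section of $\Omega(t)$
through this point is rotation invariant, so it is not a disc.

(ii) Place the origin at the centroid of $\Omega(0)$, and let $\Sigma(0)\subset\{|x|\le R\}$. Let $c(t)$ be
the centroid of $\Omega(t)$, and put $U=c(t)/t$. From $Vc'=\int_\Omega u\dd x$ we get
$\rho_-V|c'|^2\le2E$, and hence
\begin{equation}\label{U}
\rho_-V|U|^2\le2E.
\end{equation}
Lemma~\ref{lem:virial} with $W=x$ gives
\begin{equation}\label{trace}
\int_{\Sigma(t)}\psi\,(x-c)\cdot n\dd S=Q_0+5Et-t\,U\cdot I,
\qquad Q_0=\int_{\Sigma(0)}\psi_0\,x\cdot n\dd S.
\end{equation}
Since $|x-y|^2/(2t)\ge U\cdot(x-y)-t|U|^2/2$, inequality \eqref{HL} implies
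\[
\psi(t,x)\le\mu+\delta R|U|-\delta\,U\cdot x+\tfrac12\delta t|U|^2 .
\]
Suppose that $\Omega(t)$ is star-shaped about $c(t)$, so that $(x-c)\cdot n\ge0$. We multiply the last
inequality by $(x-c)\cdot n$ and integrate, using
\[
\int_\Sigma(x-c)\cdot n\dd S=3V,\qquad\int_\Sigma x\,\bigl((x-c)\cdot n\bigr)\dd S=3Vc=3Vt\,U.
\]
Comparison with \eqref{trace} gives
\[
5E-U\cdot I+\tfrac32\delta V|U|^2\le\frac{3V(\mu+\delta R|U|)-Q_0}{t}.
\]
By \eqref{U}, the numerator on the right is bounded in terms of the data, and the left-hand side is at least
\[
2E+\tfrac32\rho_+V|U|^2-|U|\,|I|\ge2E-\frac{|I|^2}{6\rho_+V}>0.
\]
Thus $t$ is bounded in terms of the data.

It remains to check the hypothesis when $\Omega(0)$ is the ball $|x|<a$. For a unit vector $e$, let $w=e$
inside the ball and $w=-\frac12a^3\nabla(e\cdot x/|x|^3)$ outside. This field is divergence free in each
phase, and its normal component is $e\cdot n$ on both sides of the sphere. Hence
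$I\cdot e=\int\rho\,u\cdot w\dd x$ at time $0$. Moreover
$\int\rho|w|^2\dd x=(\rho_-+\frac12\rho_+)V$. The Cauchy--Schwarz inequality yields
$|I|^2\le2E(\rho_-+\frac12\rho_+)V\le3\rho_+VE$.
\end{proof}

\medskip
The argument gives some information on closed vortex sheets with no hypothesis on~$\N$. For any unit vector
$e\perp I$, the inequality $Q(t)\ge Q(0)+Et$ and \eqref{bound} show that
\[
\tfrac12\Lambda\,\operatorname{diam}\Sigma(t)\,\operatorname{area}\Sigma(t)\ge Et+Q(0).
\]
So no regular closed sheet with $E>0$ moves rigidly, or is periodic in time up to rigid motions.

We end with the limits of these results. They do not show that a spiral forms, or that regularity is always
lost. A sheet may stop being regular first, or it may stay regular while it folds or spreads without bound.
We do not expect the exponent $1/14$ to be sharp. Finally, the proof of Theorem~\ref{th:closed} does not
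extend to the plane, where the power $t^{3/4}$ is replaced by~$t$.

\end{document}
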